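# Quasi-isomorphism in magnitude homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two metric spaces are quasi-isomorphic if they are connected by a zigzag of short maps inducing isomorphisms on magnitude homology in positive degree. Doña Mateo and Leinster asked for a geometric description of this relation. We give one for all aligned spaces, a class containing every subset of Euclidean space: two such spaces are quasi-isomorphic exactly when they determine the same bar-and-joint linkage. We also classify finite metric spaces up to quasi-isomorphism. For a convex body with smooth holes, the quasi-isomorphism class records precisely the congruence classes of the holes, and in odd dimensions it determines their effect on magnitude.

## 1 Introduction

Magnitude homology assigns to a metric space $X$ an abelian group $H_{n,\ell}(X)$ for each degree $n$ and length $\ell$. It was defined for graphs by Hepworth and Willerton [8], and for general metric spaces by Leinster and Shulman [12]. For a finite space, its graded Euler characteristic is the numerical invariant called magnitude. For infinite spaces, it is known to respond to failures of convexity [10, 11] and to non-uniqueness of geodesics [6]. These results are partial answers to a basic question: how much of a metric space does magnitude homology remember?

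Homological algebra has a standard way to make this precise. Call a short map a *quasi-isomorphism* if it induces isomorphisms in every positive degree. (Degree zero only counts points.) Call two spaces *quasi-isomorphic* if they are connected by a zigzag of such maps. The problem is to describe the equivalence classes.

Doña Mateo and Leinster [4] solved the corresponding problem for a stricter relation, which requires maps in both directions that are mutually inverse in homology. They proved that nonempty closed Euclidean sets are related in this way if and only if certain subsets, their cores, are isometric. They showed that quasi-isomorphism is strictly coarser, and left its geometric description open (Remarks 9.2(ii) of [4]). The other closest result is Hepworth's theorem that a finite metric space can be recovered from its magnitude cohomology ring, degree zero included (Section 3 of [7]).

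There are two difficulties. A zigzag between Euclidean sets may pass through arbitrary metric spaces, whose homology we cannot compute. And when two sets are quasi-isomorphic, there need be no useful map between them, so the zigzag has to be constructed.

Our main theorem (Theorem 9.1) answers the question for all *aligned* spaces, the widest class studied in [4]. No closedness or regularity is assumed. It states that two aligned spaces are quasi-isomorphic if and only if their *linkages* are isomorphic.

The linkage is built as follows. A *gap* is a pair of distinct points with nothing between them. Put a rigid bar across every gap, hinge the bars together where they meet, record which pairs meet in a straight line, and discard the space. One adjustment is needed. In a Euclidean set, it says that a hinge joining just two collinear bars is cut, unless the other bars hold it taut.

This turns a question of homology into a question of rigidity. Some linkages flex, giving continuous families of quasi-isomorphic compact subsets of the plane. But the chords of a smooth hole are rigid. Kaneta and Yoshinaga showed that magnitude homology detects the diameter of a hole (Theorem 5.7 of [11]). We show that the quasi-isomorphism class of a convex body with smooth holes determines the exact shape of every hole, and nothing else (Theorem 9.4). In odd dimensions, it therefore determines the difference between the magnitude of the body and that of its convex hull (Corollary 9.5). Some such correction is unavoidable, since all convex Euclidean sets are quasi-isomorphic.

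Finite metric spaces need not be aligned, but the same methods classify them. Two finite spaces, and in particular two finite connected graphs, are quasi-isomorphic if and only if they have the same blocks (Theorem 6.3).

We begin by recalling magnitude homology (Section 2). In Section 3 we find geometric structure that is preserved by quasi-isomorphisms between arbitrary metric spaces, and in Section 4 we assemble it into the linkage. Holes and blocks are treated in Sections 5 and 6. The construction of zigzags rests on a vanishing theorem (Section 7), which we apply to spaces of probability measures (Section 8). The main theorem and its consequences are in Section 9.

## 2 Magnitude homology

A **map** of metric spaces always means a short (1-Lipschitz) map. For points $x,y$ of a metric space, put
$$[x,y]=\{z : d(x,z)+d(z,y)=d(x,y)\},\qquad (x,y)=[x,y]\setminus\{x,y\},$$
and write $x\prec z\prec y$ when $z\in(x,y)$. The interval $[x,y]$ is partially ordered by declaring $z\le z'$ when $z\in[x,z']$, or equivalently $z'\in[z,y]$.

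We write tuples in angle brackets. A map $f$ **preserves** the pair $\langle x,y\rangle$ if $d(fx,fy)=d(x,y)$. It then preserves every comparable pair in $[x,y]$, and gives an order-preserving function $[x,y]\to[fx,fy]$.

**Definition 2.1.** A **chain** of degree $n$ in $X$ is a tuple $\langle x_0,\dots,x_n\rangle$ whose consecutive entries are distinct. Its **length** is $\sum d(x_{i-1},x_i)$. Let $C_n(X)$ be the free abelian group on these chains, and put $\partial=\sum_{0<i<n}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if $x_{i-1}\prec x_i\prec x_{i+1}$ and is zero otherwise. The homology $H_n(X)$, which is graded by length, is the **magnitude homology** of $X$.

A map $f$ induces a chain map $f_\#$, sending a chain to its image if that has the same length and to $0$ otherwise.

**Definition 2.2.** A map is a **quasi-isomorphism** if it induces isomorphisms on $H_n$ for all $n\ge1$. Two metric spaces are **quasi-isomorphic** if they are connected by a finite zigzag of quasi-isomorphisms of metric spaces.

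A **gap** is a pair $e=\langle x,y\rangle$ with $x\ne y$ and $(x,y)=\varnothing$. Its **source** is $x$ and its **reverse** is $e^{\mathrm{op}}=\langle y,x\rangle$. The gaps form a basis of $H_1(X)$, and every other chain of degree $1$ is a boundary (Corollary 4.5 of [12]). The set of sources of gaps is the **inner boundary** $\rho X$ of [4].

A **route** from $x$ to $y$ is a finite sequence of consecutive gaps leading from $x$ to $y$, of total length $d(x,y)$. It is empty if $x=y$. Routes correspond to the finite maximal totally ordered subsets of $[x,y]$.

**Definition 2.3** ([4]). A metric space is **aligned** if $[x_0,x_n]=\bigcup_i[x_{i-1},x_i]$ whenever $x_{i-1}\prec x_i\prec x_{i+1}$ for all $0<i<n$.

All subsets of Euclidean spaces, hyperbolic spaces and trees are aligned. A subset $K$ of a metric space is **convex** if $[x,y]\subseteq K$ for all $x,y\in K$. In an aligned space, intervals are convex and totally ordered (Lemmas 2.5 and 2.9 of [4]).

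A chain is **thin** if each $\langle x_{i-1},x_i\rangle$ is a gap and no $x_i$ lies in $[x_{i-1},x_{i+1}]$. The following is Theorem 5.2 of [11], in the form given as Theorem 7.2 of [4].

**Theorem 2.4** (Kaneta and Yoshinaga). *If $X$ is aligned, the thin chains of degree $n$ form a basis of $H_n(X)$.*

## 3 Gaps and corners

In this section, $f\colon X\to Y$ is a quasi-isomorphism between arbitrary metric spaces.

**Lemma 3.1.** *The map $f$ induces a length-preserving bijection from the gaps of $X$ to the gaps of $Y$.*

*Proof.* On $H_1$, it sends each basis element either to zero or to a basis element of the same length. An isomorphism of this form is a bijection of bases. ∎

The next lemma extracts geometric information from $H_2$. For $a,b\in Y$ and $I\subseteq Y\setminus\{a,b\}$, let $c_I\colon C_2(Y)\to\mathbb Z$ be the sum of the coefficients of the chains $\langle a,z,b\rangle$ with $z\in I$. Note that $c_{(a,b)}$ vanishes on cycles, since $-c_{(a,b)}(\zeta)$ is the coefficient of $\langle a,b\rangle$ in $\partial\zeta$.

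**Lemma 3.2.** *Suppose that $I$ is nonempty and that*

(i) *for all $z,z'\in Y$, we have $z'\in I$ and $z\in(a,z')$ if and only if $z\in I$ and $z'\in(z,b)$;*

(ii) *$c_I(f_\#\zeta)=0$ for every cycle $\zeta\in C_2(X)$.*

*Then $I=(a,b)$.*

*Proof.* Condition (i) implies that $c_I(\partial\langle a,z,z',b\rangle)=0$ for every such chain, so $c_I$ vanishes on boundaries. By (ii) and surjectivity on $H_2$, it vanishes on all cycles.

Let $z\in I$. If $z\notin(a,b)$, then $\langle a,z,b\rangle$ is a cycle on which $c_I$ is $1$. Hence $I\subseteq(a,b)$. If $z'\in(a,b)\setminus I$, then $\langle a,z,b\rangle-\langle a,z',b\rangle$ is a cycle on which $c_I$ is $1$. Hence $I=(a,b)$. ∎

**Proposition 3.3.** *For $x,y\in X$, the following are equivalent:*

(i) *$[x,y]$ is finite;*

(ii) *$f$ preserves $\langle x,y\rangle$ and $[fx,fy]$ is finite.*

*When they hold, $f\colon[x,y]\to[fx,fy]$ is an order isomorphism. If moreover $x\ne y$, no other preserved pair has image $\langle fx,fy\rangle$.*

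*Proof.* Assume (ii). Then $d(x,-)$ takes only finitely many values on $[x,y]$, so every point of $[x,y]$ lies on a route from $x$ to $y$. The gaps in these routes map injectively to pairs of points of $[fx,fy]$. This gives (i).

The uniqueness assertion follows once $f$ is known to preserve $\langle x,y\rangle$ and to be an order isomorphism of finite intervals. Indeed, any preserved pair $\langle x',y'\rangle$ with the same image is joined by a route, as just seen. The image of this route is also the image of a route from $x$ to $y$. The two routes coincide by Lemma 3.1, so $x'=x$ and $y'=y$.

Now assume (i). We prove the remaining statements by induction on the size of $[x,y]$. They are clear if $(x,y)$ is empty, so suppose that it is not. They hold for $\langle x,u\rangle$ and $\langle u,y\rangle$ whenever $u\in(x,y)$. By uniqueness, $f$ is injective on $(x,y)$, and $\langle x,u,y\rangle$ is the only chain that $f_\#$ sends to $\langle fx,fu,fy\rangle$.

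Apply Lemma 3.2 with $a=fx$, $b=fy$ and $I=f((x,y))$. By induction, both sides of its condition (i) say that $z=fu$ and $z'=fu'$ for some $u<u'$ in $(x,y)$. Its condition (ii) holds because $c_If_\#=c_{(x,y)}$. Thus $I=(fx,fy)$. It follows that $f$ preserves $\langle x,y\rangle$ and is a bijection of intervals. It reflects the order by the inductive hypothesis. ∎

**Definition 3.4.** Two gaps $\langle x,y\rangle$ and $\langle x',y'\rangle$ form a **corner** if $x=x'$ and $(y,y')\ne\{x\}$.

Every gap forms a corner with itself. In an aligned space, the second condition is equivalent to $x\notin[y,y']$. In a Euclidean set, it says that the angle between the gaps is not $\pi$.

**Proposition 3.5.** *Two gaps of $X$ form a corner if and only if their images do.*

*Proof.* Gaps $\langle x,y\rangle$ and $\langle x,y'\rangle$ form a corner exactly when $\langle y,x,y'\rangle$ has nonzero coefficient in some cycle. Indeed, if $(y,y')=\{x\}$ then this coefficient is $c_{(y,y')}$, and otherwise one of the two cycles in the proof of Lemma 3.2 will do.

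Take gaps $\langle x,y\rangle$ and $\langle x',y'\rangle$. We may assume that $fx=fx'$. By Proposition 3.3, no chain is sent to $\langle fy,fx,fy'\rangle$ if $x\neq x'$, and only $\langle y,x,y'\rangle$ is sent there if $x=x'$.

If the gaps form a corner, a cycle witnessing this therefore maps to a cycle witnessing it for the images. If they do not, Lemma 3.2 applies with $a=fy$, $b=fy'$ and $I=\{fx\}$, both sides of condition (i) being always false. So $(fy,fy')=\{fx\}$. ∎

**Corollary 3.6.** *A map of aligned spaces is a quasi-isomorphism if and only if it induces a length-preserving bijection on gaps that preserves and reflects corners.*

*Proof.* Necessity has just been proved. Conversely, such a map is bijective on thin chains of positive degree, and Theorem 2.4 applies. ∎

## 4 Linkages

A quasi-isomorphism can identify the sources of different gaps. The map $\{0\}\cup[1,2]\cup\{3\}\to\{0,1,2\}$ collapsing the middle interval is an example (Remarks 9.2(ii) of [4]). We now determine which coincidences of sources are essential.

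A **jointing** of a metric space $X$ is an equivalence relation $\equiv$ on its gaps such that equivalent gaps have the same source. Its classes are called **joints**, and $p_X$ denotes the common source of the gaps in a joint $p$. We regard each gap $e$ as a bar from the joint containing $e$ to the joint containing $e^{\mathrm{op}}$.

A **path** is a finite, possibly empty, sequence of bars, each starting at the joint where the previous one ends. Let $d_\equiv(p,q)\in[0,\infty]$ be the infimum of the lengths of paths from $p$ to $q$. Then $d_\equiv(p,q)\ge d(p_X,q_X)$.

**Definition 4.1.** A jointing is **admissible** if:

(J1) any two gaps forming a corner are equivalent;

(J2) whenever $d_\equiv(p,q)=d(p_X,q_X)$ and $[p_X,q_X]$ is finite, every route from $p_X$ to $q_X$ is a path from $p$ to $q$.

In particular, (J2) says that $d_\equiv(p,q)=0$ only if $p=q$.

**Lemma 4.2.** *Every metric space has a finest admissible jointing.*

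*Proof.* The relation of having the same source is admissible. Let $\equiv$ be the intersection of all admissible jointings. It satisfies (J1). Coarsening a jointing can only decrease path distances, so if the hypothesis of (J2) holds for $\equiv$, it holds for the corresponding joints of every admissible jointing. The conclusion of (J2) is a list of equivalences between gaps, and so passes to the intersection. ∎

**Definition 4.3.** The **linkage** $\Lambda(X)$ is the set of gaps of $X$, together with their lengths, the reversal operation, the corner relation and the finest admissible jointing. An **isomorphism** of linkages is a bijection that respects this structure in both directions.

**Theorem 4.4.** *A quasi-isomorphism $f\colon X\to Y$ of metric spaces induces an isomorphism $\Lambda(X)\cong\Lambda(Y)$.*

*Proof.* Identify the gaps and corners of $X$ with those of $Y$, by Lemma 3.1 and Proposition 3.5. Let $\equiv_X$ and $\equiv_Y$ be the finest admissible jointings.

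Any jointing $\equiv$ of $X$ is also a jointing of $Y$, and
$$d(p_Y,q_Y)\le d(p_X,q_X)\le d_\equiv(p,q).$$
By Proposition 3.3, the hypothesis of (J2) holds in $X$ if and only if it holds in $Y$, and the routes then correspond. So $\equiv$ is admissible for $X$ if and only if it is admissible for $Y$.

Applying this to $\equiv_X$ shows that $\equiv_Y$ refines $\equiv_X$. Hence $\equiv_Y$ is a jointing of $X$. It is admissible for $X$, so the two relations are equal. ∎

**Examples 4.5.**

(i) For $X\subseteq\mathbb R$, equality is an admissible jointing. So $\Lambda(X)$ is a collection of disjoint bars.

(ii) Call a point of a Euclidean set **straight** if it is the source of exactly two gaps, pointing in opposite directions. At every other point of $\rho X$, condition (J1) puts all the gaps into one joint.

(iii) For $0\le c<1$, let $X_c\subseteq\mathbb R^2$ consist of the points $(\sqrt{s+c},0)$ and $(0,\sqrt{t-c})$ with $s,t\in[1,4]$. The gaps join one segment to the other and have lengths $\sqrt{s+t}$. Any two with the same source form a corner. So these pairwise non-isometric sets have isomorphic linkages. This motion is Dixon's mechanism [3].

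(iv) Condition (J2) carries real information. In $\mathbb R^2$, let $a=(-1,0)$, $b=(1,0)$ and $c_k=(0,1/k)$ for $k\ge1$. Remove from the plane all the open segments $ac_k$ and $bc_k$. Form $X$ by also removing the open segments from $a$ and $b$ to the origin. Form $Y$ by instead removing the open segments from $a$ to $(-1,-1)$ and from $b$ to $(1,-1)$.

The gaps are the removed segments, and they correspond in a way that respects lengths, reversal and corners. But in $X$, the paths through the points $c_k$ have lengths tending to $d(a,b)$, so (J2) joins the two gaps at the origin. Thus $\Lambda(Y)$ has joints consisting of a single gap and $\Lambda(X)$ has none. The two sets are not quasi-isomorphic.

## 5 Holes

Let $N\ge2$. A closed set $X\subseteq\mathbb R^N$ is **solid** if it is the closure of its interior. A **hole** of $X$ is a bounded component $U$ of $\mathbb R^N\setminus X$. It is **smooth** if, near each point of $\partial U$, the set $X$ is the closed region on one side of a $C^1$ hypersurface.

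Fix a smooth hole $U$ and write $S=\partial U$. A **chord** is a gap whose open segment lies in $U$. It is **transverse** if it is tangent to $S$ at neither end. Transverse chords form an open subset of $S\times S$. If an open ellipsoid lies in $U$, any two distinct points of $S$ on its boundary form a transverse chord.

**Lemma 5.1.** *Any two points of $S$ are connected by a finite sequence of transverse chords.*

*Proof.* Let $x\in S$. Radial projection from $x$ is a $C^1$ map from $S\setminus\{x\}$ to a sphere of the same dimension. By Sard's theorem, some inward direction is a regular value, and the chord in that direction is transverse. By openness, the classes of mutually connected points are therefore open in $S$.

If there were more than one class, we could split $S$ into disjoint nonempty compact unions of classes, $S_1$ and $S_2$. The sets $\{u\in U: d(u,S)=d(u,S_i)\}$ are nonempty, closed in $U$, and cover $U$. So they meet. This gives an open ball in $U$ touching both $S_1$ and $S_2$, and hence a transverse chord between them, a contradiction. ∎

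The next proof is a form of John's argument for extremal ellipsoids [9].

**Lemma 5.2.** *There are $N+1$ affinely independent points of $S$, any two of which form a transverse chord.*

*Proof.* By compactness, $U$ contains an open ellipsoid of maximal volume. After an affine change of coordinates, it is the unit ball. It suffices to show that its points of contact with $S$ lie in no hyperplane.

Suppose that a nonconstant affine function $\lambda$ vanishes on them. Choose $\eta>0$ so small that $P=\eta-\lambda^2$ has negative integral over the unit sphere. Since $P>0$ near the contact points, the ellipsoid $\{x:|x|^2+\varepsilon P(x)<1\}$ lies in $U$ for small $\varepsilon>0$. The derivative of its volume at $\varepsilon=0$ is $-\frac12\int_{|x|=1}P>0$, contradicting maximality. ∎

**Theorem 5.3.** *Let $X,Y\subseteq\mathbb R^N$ be solid sets whose holes are all smooth. If they are quasi-isomorphic, there is a bijection between their holes under which corresponding holes are congruent.*

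*Proof.* By Theorem 4.4, there is an isomorphism $\Lambda(X)\cong\Lambda(Y)$. Let $U$ be a hole of $X$, with boundary $S$. No point of $S$ is straight, so we obtain a function $\varphi\colon S\to Y$ taking each chord to a gap of the same length. We do not yet know that $\varphi$ is continuous.

First we find an open set on which $\varphi$ is a rigid motion. Choose connected open neighbourhoods $A_0,\dots,A_N\subseteq S$ of the points in Lemma 5.2, so small that every $\mathbf a\in\prod A_i$ has the properties in that lemma. For each $\mathbf a$, there is a unique isometry $g_{\mathbf a}$ of $\mathbb R^N$ agreeing with $\varphi$ on $a_0,\dots,a_N$.

Replacing $a_0$ by $a_0'\in A_0$ either leaves $g_{\mathbf a}$ unchanged or precomposes it with reflection in the hyperplane $H$ through $a_1,\dots,a_N$. Since $a_0$ and $a_0'$ are on the same side of $H$, the number
$$|\varphi a_0-\varphi a_0'|^2-|a_0-a_0'|^2$$
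is $0$ in the first case and $4\,d(a_0,H)\,d(a_0',H)>0$ in the second.

This number does not depend on $a_1,\dots,a_N$. But $H$ contains a transverse chord at each of these points, so every nearby parallel hyperplane also meets $A_1,\dots,A_N$. Translating $H$ changes the product of the two distances. So the second case is impossible. The same holds for every index, and hence $g_{\mathbf a}$ is independent of $\mathbf a$. After moving $Y$ by an isometry, we may assume that $\varphi$ is the identity on each $A_i$.

Let $R$ be the interior in $S$ of the fixed set of $\varphi$. We claim that if $\langle w,x\rangle$ and $\langle x,y\rangle$ are transverse chords with $w,x\in R$, then $y\in R$. Choose open neighbourhoods $A\subseteq R$ of $x$ and $B\subseteq S$ of $y$ such that $\{w\}\times A$ and $A\times B$ consist of transverse chords. Suppose that $\varphi b\neq b$ for some $b\in B$. Each point of $A$ is equidistant from $b$ and $\varphi b$, so $A$ is a relatively open subset of the hyperplane bisecting them.

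The points $w$ and $b$ are on the same side of this hyperplane, since the chords from $x$ to both enter $U$. So $w=\varphi w$ and $\varphi b$ are on opposite sides. The open segments from these two points to the points of $A$ all miss $Y$, and together with $A$ they cover a neighbourhood of $x$. Thus $x\in Y$ is not in the closure of the interior of $Y$. This contradiction proves the claim.

By Lemma 5.1, $\varphi$ is the identity on $S$. So $S\subseteq Y$. Every point of $U$ lies on a chord, so $U\cap Y=\varnothing$. Hence $U$ is a hole of $Y$.

We have shown that the isomorphism of linkages carries the chords of each hole of $X$ onto the chords of a congruent hole of $Y$. The same is true of its inverse, and the result follows. ∎

## 6 Blocks

The **gap graph** of a finite metric space has the points as vertices and an edge, weighted by length, for each gap and its reverse. Its shortest-path metric is the original metric.

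**Definition 6.1.** A subset of a metric space is **inseparable** if it is finite and convex, has at least two points, and its gap graph stays connected when any one vertex is deleted. A **block** is a maximal inseparable subset.

For a finite space, these are the blocks of the gap graph in the usual sense: its bridges and its maximal 2-connected subgraphs.

**Proposition 6.2.** *A quasi-isomorphism $f\colon X\to Y$ of metric spaces is an isometry on each inseparable subset. It induces a bijection between the inseparable subsets of $X$ and of $Y$, which preserves and reflects inclusion.*

*Proof.* By Proposition 3.3, $f$ maps each inseparable subset isometrically onto an inseparable subset. These subsets and their inclusions are determined by their gaps, so only surjectivity remains.

Let $K\subseteq Y$ be inseparable and $x\in K$. Colour each gap of $K$ with source $x$ by the source of its preimage in $X$. We show that only one colour occurs.

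First we claim that for $a\in K\setminus\{x\}$, all routes from $x$ to $a$ begin with the same colour, which we call the colour of $a$. We use induction on $d(x,a)$, and may assume that $(x,a)\ne\varnothing$. The points of $(x,a)$ have colours, and comparable points have the same colour. So if $I$ is the set of points of $(x,a)$ of some colour $w$ that occurs there, condition (i) of Lemma 3.2 holds for the endpoints $x,a$.

By Proposition 3.3, any chain sent to $\langle x,z,a\rangle$, for $z\in(x,a)$, starts at the colour of $z$. Given a cycle $\zeta$, let $\zeta_w$ be its part consisting of chains that start at $w$. This is also a cycle, and $c_I(f_\#\zeta)=c_{(x,a)}(f_\#\zeta_w)=0$. Hence $I=(x,a)$, proving the claim.

Next we claim that if $a$ and $b$ have different colours, then $[a,b]=[a,x]\cup[x,b]$. We use induction on $d(a,x)+d(x,b)$. Let $I=([a,x]\cup[x,b])\setminus\{a,b\}$, ordered by placing $[a,x]$ before $[x,b]$. For $z\in I$, the inductive hypothesis shows that $(a,z)$ and $(z,b)$ consist of the elements of $I$ below and above $z$. So condition (i) of Lemma 3.2 holds.

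If some chain were sent to $\langle a,z,b\rangle$, then by Proposition 3.3, some route from $a$ to $x$ followed by some route from $x$ to $b$ would lift to a sequence of consecutive gaps in $X$. This is impossible, as the colours differ. So $c_If_\#=0$, and Lemma 3.2 proves the claim.

Thus no gap joins points of different colours. Since the gap graph of $K$ stays connected when $x$ is deleted, there is only one colour. Call it $s(x)$. The function $s\colon K\to X$ sends gaps to gaps of the same length, so it is short, and $fs$ is the identity. Hence $s$ is an isometry, and $s(K)$ is convex by Proposition 3.3. ∎

**Theorem 6.3.** *Two finite metric spaces are quasi-isomorphic if and only if there is a bijection between their blocks under which corresponding blocks are isometric.*

*Proof.* Necessity follows from Proposition 6.2. For sufficiency, we use the fact that for a one-point union $A\vee B$ of metric spaces, the inclusions induce an isomorphism $H_n(A)\oplus H_n(B)\cong H_n(A\vee B)$ for $n\ge1$. This is a case of the Mayer–Vietoris theorem of [8], extended to metric spaces by Bottinelli and Kaiser [2].

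Let $X$ and $Y$ both have blocks $K_1,\dots,K_m$, where we may assume that $m\ge1$. Choose points $k_i\in K_i$ and a number $L$ such that $L-2$ exceeds both diameters. Let $T\subseteq\mathbb R$ be the union of the open intervals of radius $1$ about $L,2L,\dots,mL$. It is aligned and has no gaps, so its homology vanishes in positive degree.

Form $W$ by attaching each $K_i$ to $T$, identifying $k_i$ with $iL$. Collapsing the $i$th interval to $k_i$ defines short maps $X\leftarrow W\to Y$. Since $X$ and $Y$ are iterated one-point unions of their blocks, both maps are quasi-isomorphisms. ∎

## 7 A vanishing theorem

To build zigzags, we need spaces whose homology is carried by a prescribed set of pairs of points.

**Definition 7.1.** A **marking** of a metric space $Z$ is a set of pairs of distinct points, called **marked**, such that:

(M1) if $\langle x,z\rangle$ is marked, so is every pair of distinct points of $[x,z]$;

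(M2) if $x\prec y\prec z$ and both $\langle x,y\rangle$ and $\langle y,z\rangle$ are marked, so is $\langle x,z\rangle$.

All other pairs of distinct points are **unmarked**.

A chain is **marked** if all its consecutive pairs are. By (M1) and (M2), a nonzero face of a chain is marked if and only if the chain is. So in positive degree,
$$C_*(Z)=C_*^{\mathrm m}(Z)\oplus C_*^{\mathrm u}(Z),$$
where the subcomplexes are spanned by the marked chains and by the others.

**Definition 7.2.** A marked space $Z$ is **soft** if the following holds. Given $p\in Z$, a finite set $Q$ of points $q$ with $\langle p,q\rangle$ unmarked, and $\delta>0$, there is a function $\theta\colon Q\to Z$ such that for all $q,q'\in Q$:

(S1) $p\prec\theta q\prec q$, the pair $\langle p,\theta q\rangle$ is unmarked, and $d(p,\theta q)<\delta$;

(S2) if $p\prec q\prec q'$, then $p\prec\theta q\prec\theta q'$.

The idea of inserting points close to a given one appears in Gomi's work on geodesic spaces [6]. We combine it with the usual prism homotopy.

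**Theorem 7.3.** *If $Z$ is soft, then $C_*^{\mathrm u}(Z)$ is acyclic. Hence the inclusion of $C_*^{\mathrm m}(Z)$ induces an isomorphism onto $H_n(Z)$ for all $n\ge1$.*

*Proof.* Let $F_j\subseteq C_*^{\mathrm u}(Z)$ be spanned by the chains whose first unmarked pair $\langle x_i,x_{i+1}\rangle$ has $i\le j$. Deleting one of $x_1,\dots,x_i$ lowers this index, and deleting a later entry leaves it unchanged. So, up to shifts and signs, $F_j/F_{j-1}$ is a direct sum of complexes $D(p)$. Here $D(p)$ is the subcomplex of $C_*(Z)$ spanned by the chains $\langle p,q_1,\dots,q_n\rangle$ with $\langle p,q_1\rangle$ unmarked. The filtration is exhaustive and $F_{-1}=0$, so it suffices to show that each $D(p)$ is acyclic.Take a cycle in $D(p)$, and let $E$ be the finite set of points appearing in it. Let $Q=\{q\in E:\langle p,q\rangle\text{ is unmarked}\}$. Choose $\theta$ as in Definition 7.2, with $2\delta$ less than every nonzero value of $d(p,q)+d(q,r)-d(p,r)$ for $q,r\in E$. Then
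$$q\in[\theta q,r]\iff q\in[p,r]\qquad(q\in Q,\ r\in E).\tag{1}$$
The forward implication follows from the choice of $\delta$, and the backward one from $\theta q\in[p,q]$.

Let $\mathbf x=\langle p,q_1,\dots,q_n\rangle$ be a generator of $D(p)$ with entries in $E$. Let $k\ge1$ be largest such that $\langle p,q_1,\dots,q_k\rangle$ has length $d(p,q_k)$. By (M1), $q_1,\dots,q_k\in Q$. For $1\le i\le k$, put
$$h_i\mathbf x=\langle p,\theta q_1,\dots,\theta q_i,q_i,\dots,q_n\rangle,$$
and define $h\mathbf x=\sum_{i=1}^k(-1)^ih_i\mathbf x$. By (S1) and (S2), the points $p,\theta q_1,\dots,\theta q_i,q_i$ are strictly increasing in $[p,q_i]$, and $h\mathbf x\in D(p)$.

We compute $\partial h\mathbf x$. Write $\mathbf y_i=\langle p,\theta q_1,\dots,\theta q_i,q_{i+1},\dots,q_n\rangle$, so that $\mathbf y_0=\mathbf x$. The terms coming from $h_i\mathbf x$ are of four kinds.

- Deleting $\theta q_j$, for $j<i$, contributes $(-1)^{i+j}h_{i-1}\partial_j\mathbf x$.
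- Deleting $\theta q_i$ contributes $\mathbf y_{i-1}$.
- Deleting $q_i$ contributes $-\mathbf y_i$ if $i<k$, and nothing if $i=k$, by (1).
- Deleting $q_j$, for $i<j<n$, contributes $(-1)^{i+j+1}h_i\partial_j\mathbf x$.

The terms of the second and third kinds sum to $\mathbf x$. For the others, suppose that $\partial_j\mathbf x\neq0$. Since deletion preserves length, $h_i\partial_j\mathbf x$ is defined exactly when either $i<j$ and $i\le k$, or $i\ge j$ and $i+1\le k$. So the terms of the first and fourth kinds sum to $-h\partial\mathbf x$.

Thus $\partial h+h\partial$ is the identity on chains with entries in $E$, and our cycle is a boundary. ∎

**Example 7.4.** A linearly convex subset of any normed space is soft for the empty marking: take $\theta q=(1-\varepsilon)p+\varepsilon q$. So its magnitude homology vanishes in positive degree. For the Euclidean norm, this is due to Kaneta and Yoshinaga [11] and Jubin [10].

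## 8 Spaces of measures

We now enlarge any marked space to a soft one, without changing its marked chains.

For a metric space $A$, let $PA$ be the set of finitely supported probability measures on $A$, with the Kantorovich metric
$$d(\mu,\nu)=\sup\Bigl\{\int g\,d(\mu-\nu) : g\colon A\to\mathbb R\text{ short}\Bigr\}.$$
This metric comes from a norm on differences of measures. We identify $A$ isometrically with the set of point masses. For $a\in A$ we have $d(a,\mu)=\int d(a,-)\,d\mu$. Hence, for $a,b\in A$, a measure lies between $a$ and $b$ if and only if it is supported in the interval $[a,b]$ of $A$.

**Definition 8.1.** Let $A$ be marked. Write $A^\circ$ for the set of $\mu\in PA$ that are not point masses and are not supported in $[a,b]$ for any marked $\langle a,b\rangle$. Put $\widehat A=A\cup A^\circ$, with the same marked pairs as $A$.

A marked pair has the same interval in $\widehat A$ as in $A$. So this is a marking, and $C_*^{\mathrm m}(\widehat A)=C_*^{\mathrm m}(A)$.

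**Lemma 8.2.** *If $\langle p,q\rangle$ is an unmarked pair in $\widehat A$ and $0<\varepsilon<1$, then $(1-\varepsilon)p+\varepsilon q\in A^\circ$. Consequently, $\widehat A$ is soft.*

*Proof.* The support of the mixture is the union of the two supports. This settles the case where $p$ or $q$ is in $A^\circ$. If both are in $A$, use (M1). For softness, take $\theta q=(1-\varepsilon)p+\varepsilon q$ with $\varepsilon$ small. This formula fixes $p$ and multiplies all distances by $\varepsilon$. ∎

A map $A\to B$ need not push $\widehat A$ into $\widehat B$, since an unmarked pair may have marked image. But if every such pair is strictly contracted, there is room to go around the missing measures.

**Proposition 8.3.** *Let $\alpha\colon A\to B$ be a map between marked spaces. Suppose that:*

(i) *a pair in $A$ is marked if and only if $\alpha$ preserves it and its image is marked;*

(ii) *some point $*\in B\setminus\alpha(A)$ belongs to no marked pair;*

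(iii) *$\alpha_\#\colon C_*^{\mathrm m}(A)\to C_*^{\mathrm m}(B)$ is an isomorphism on homology.*

*Then there are quasi-isomorphisms $\widehat A\leftarrow W\to\widehat B$.*

*Proof.* Give $\widehat A\times\widehat B$ the metric $d=\max\{d_1,d_2\}$, where $d_i$ is the distance between $i$th coordinates. Identify $A$ isometrically with the graph of $\alpha$, and put
$$W=A\cup(A^\circ\times B^\circ),$$
with the marked pairs of $A$.

If $w\in W$ lies between the points of a marked pair, then so does its first coordinate, which forces $w\in A$. So this is a marking, and $C_*^{\mathrm m}(W)=C_*^{\mathrm m}(A)$. On this complex, the two projections induce the identity and $\alpha_\#$. By Theorem 7.3, Lemma 8.2 and (iii), it is enough to prove that $W$ is soft.

Take $p$ and $Q$ as in Definition 7.2. If $p\in A^\circ\times B^\circ$, scaling towards $p$ works as before. Suppose then that $p\in A$. Call $q=(q_1,q_2)\in Q$ **tight** if $d_2(p,q)=d(p,q)$, and **slack** otherwise. For small $\varepsilon>0$, define
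$$\theta q=\begin{cases}(1-\varepsilon^2)p+\varepsilon^2q&\text{if $q$ is tight,}\\[2pt] \bigl((1-\varepsilon)p+\varepsilon q_1,\ (1-\varepsilon^2)\alpha p+\varepsilon^2{*}\bigr)&\text{if $q$ is slack.}\end{cases}$$

The first coordinate is in $A^\circ$ by Lemma 8.2. The second is in $B^\circ$ by the same lemma. Here we use (ii) if $q$ is slack, and if $q\in A$ is tight we use (i) to see that $\langle\alpha p,\alpha q\rangle$ is unmarked. Thus $\theta q\in W\setminus A$, and $\langle p,\theta q\rangle$ is unmarked.

The rest of (S1) is clear for tight $q$. For slack $q$, we have $d_2(p,q)<d_1(p,q)$. So for small $\varepsilon$, all distances among $p$, $\theta q$ and $q$ are given by $d_1$, and (S1) follows.

For (S2), let $p\prec q\prec q'$. By the triangle inequality, any coordinate realising the distance $d(p,q')$ also realises $d(p,q)$ and $d(q,q')$. So if $q'$ is tight then $q$ is tight, and (S2) holds by scaling.

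If $q'$ is slack, then $p\prec q_1\prec q_1'$ in $\widehat A$. Whether $q_1$ is scaled towards $p$ by $\varepsilon$ or by $\varepsilon^2$, the result lies strictly between $p$ and $(1-\varepsilon)p+\varepsilon q_1'$. It remains to check that $d_1$ realises the distances among $p$, $\theta q$ and $\theta q'$. It realises the two distances from $p$, because it realises $d(p,q)$ and $d(p,q')$. Finally, $d_1(\theta q,\theta q')$ is at least a positive constant times $\varepsilon$, whereas $d_2(\theta q,\theta q')=O(\varepsilon^2)$.

Since $Q$ is finite, one sufficiently small $\varepsilon$ meets all these requirements. ∎

## 9 The main theorem

**Theorem 9.1.** *Let $X$ and $Y$ be aligned metric spaces. The following are equivalent:*

(i) *$X$ and $Y$ are quasi-isomorphic;*

(ii) *$X$ and $Y$ are connected by a zigzag of at most six quasi-isomorphisms;*

(iii) *the linkages $\Lambda(X)$ and $\Lambda(Y)$ are isomorphic.*

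*If $X$ and $Y$ are Euclidean sets without straight points, these are also equivalent to:*

(iv) *there is a bijection $\rho X\to\rho Y$ under which gaps correspond to gaps of the same length, and pairs of gaps meeting at angle $\pi$ correspond to pairs meeting at angle $\pi$.*

*Proof.* The implication (ii)⇒(i) is trivial, (i)⇒(iii) is Theorem 4.4, and the assertion about (iv) follows from Example 4.5(ii).

Assume (iii). If there are no gaps, the maps from $X$ and $Y$ to a point are quasi-isomorphisms. Otherwise, identify the two linkages and let $V$ be their set of joints. We will metrise and mark $V$, then apply Proposition 8.3.

*The metric.* Put
$$m(p,q)=\max\{d(p_X,q_X),\,d(p_Y,q_Y)\},\qquad m'=\min\{d_\equiv,\,1+m\},\qquad d_V=\tfrac12(m+m').$$
Then $m$ is a pseudometric and $m\le m'$. Also $m'$ is a pseudometric. Indeed, the sum $m'(p,q)+m'(q,r)$ is at least $d_\equiv(p,r)$ if both minima are given by $d_\equiv$, and at least $1+m(p,r)$ otherwise. By construction, $d_V(p,q)\ge d(p_X,q_X)$, and
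$$d_V(p,q)=d(p_X,q_X)\implies d_\equiv(p,q)=d(p_X,q_X).\tag{2}$$
The same holds for $Y$. By (2) and (J2), $d_V$ is a metric.

*The marking.* Call a nonempty path $e_1,\dots,e_k$ **straight** if no $e_i^{\mathrm{op}}$ forms a corner with $e_{i+1}$. Mark $\langle p,q\rangle$ when there is a straight path from $p$ to $q$.

By alignedness, such a path is the unique route from $p_X$ to $q_X$, and it visits every point of $[p_X,q_X]$. The same holds in $Y$, so its length is $d_V(p,q)$. Conversely, a route in an aligned space has no corners. Using (2) and (J2), we conclude that for $p\ne q$,
$$\langle p,q\rangle\text{ is marked}\iff d_V(p,q)=d(p_X,q_X)\text{ and }[p_X,q_X]\text{ is finite.}\tag{3}$$
Moreover, for marked pairs $\langle p,q\rangle$ and $\langle q,r\rangle$,
$$p\prec q\prec r\iff\text{the concatenation of their straight paths is straight.}\tag{4}$$
The backward implication is clear. For the forward one, equality in the triangle inequality for $d_V$ forces equality for $m$. The concatenation is then a route in $X$ or in $Y$, and so is straight.

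Now (M2) follows from (4). For (M1), let $\langle p,r\rangle$ be marked and $q\in(p,r)$. Both $\langle p,q\rangle$ and $\langle q,r\rangle$ are marked by (3). So by (4), $q$ lies on the unique straight path from $p$ to $r$. Any two distinct joints on that path form a marked pair.

Next, choose $x_0\in X$ and let $X^+=X\sqcup\{*\}$, with $d(*,x)=1+d(x_0,x)$. Mark the pairs of distinct points of $X$ whose interval is finite. By alignedness, this is a marking of both $X$ and $X^+$. Thin chains are marked, so Theorem 2.4 implies that $C_*^{\mathrm u}(X)$ is acyclic. By Theorem 7.3 and Lemma 8.2, the inclusion $X\to\widehat{X^+}$ is therefore a quasi-isomorphism.

*The marked homology.* The map $\alpha\colon V\to X^+$ given by $p\mapsto p_X$ satisfies conditions (i) and (ii) of Proposition 8.3, by (3). We verify condition (iii) by a version of the frame decomposition of [11].

A marked chain in $V$ amounts to a nonempty path, together with a set of intermediate positions along it that includes every corner. By (4), the differential removes exactly those chosen positions that are not corners. So $C_*^{\mathrm m}(V)$ is a direct sum over paths. Up to shifts and signs, each summand is the augmented chain complex of the simplex whose vertices are the non-corner positions. This is acyclic unless every intermediate position is a corner, in which case it is a single copy of $\mathbb Z$.

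By (J1), $\alpha$ identifies these last paths with the thin chains of $X$ of positive degree. Condition (iii) now follows from Theorem 2.4.

The metric and marking of $V$ are symmetric in $X$ and $Y$. Applying Proposition 8.3 twice gives quasi-isomorphisms
$$X\longrightarrow\widehat{X^+}\longleftarrow W_X\longrightarrow\widehat V\longleftarrow W_Y\longrightarrow\widehat{Y^+}\longleftarrow Y.\qquad∎$$

For example, two subsets of $\mathbb R$ are quasi-isomorphic exactly when they have the same number of gaps of each length. The sets $X_c$ of Example 4.5(iii) are all quasi-isomorphic.

The theorem also turns algebraic isomorphisms into zigzags of spaces. Hepworth's **magnitude cohomology ring** [7] is the cohomology of the dual of $C_*(X)$, graded by degree and length, with product given by splitting a chain in two. For aligned $X$, Theorem 2.4 identifies $H^{n,\ell}(X)$ with the group of integer-valued functions on thin chains of degree $n$ and length $\ell$. For $\beta$ of degree $k$, the product is
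$$(\beta\gamma)\langle x_0,\dots,x_n\rangle=\beta\langle x_0,\dots,x_k\rangle\,\gamma\langle x_k,\dots,x_n\rangle.$$

**Corollary 9.2.** *Aligned spaces with isomorphic bigraded magnitude cohomology rings are quasi-isomorphic.*

*Proof.* As in Hepworth's recovery theorem, the points of $X$ correspond to the primitive idempotents $1_x$ of $H^{0,0}(X)=\mathbb Z^X$. The pair $\langle x,y\rangle$ is a gap of length $\ell$ exactly when $1_xH^{1,\ell}1_y\ne0$. Gaps $\langle x,y\rangle$ and $\langle x,y'\rangle$ form a corner exactly when $1_yH^11_xH^11_{y'}\ne0$.

A ring isomorphism thus gives a bijection $X\to Y$ respecting gaps, their lengths and corners. In an aligned space, these data determine the finite intervals, their lengths and their routes. They therefore determine the linkage. ∎

**Definition 9.3.** A **perforated convex set** in $\mathbb R^N$, for $N\ge2$, is a set $C\setminus(U_1\cup\dots\cup U_k)$. Here $C$ is closed and convex with nonempty interior, and the $U_i$ are bounded connected open $C^1$ domains whose closures are disjoint and lie in the interior of $C$.

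**Theorem 9.4.** *For perforated convex sets $X,Y\subseteq\mathbb R^N$, the following are equivalent:*

(i) *$X$ and $Y$ are quasi-isomorphic;*

(ii) *their bigraded magnitude cohomology rings are isomorphic;*

(iii) *there is a bijection between their holes under which corresponding holes are congruent.*

*Proof.* Corollary 9.2 gives (ii)⇒(i), and Theorem 5.3 gives (i)⇒(iii).

Assume (iii). Every gap is a chord of a hole, and the boundaries of the holes are disjoint. So the congruences give a bijection $\rho X\to\rho Y$ respecting gaps, lengths and corners. Extend it arbitrarily to a bijection $X\to Y$, which is possible since $X\setminus\rho X$ and $Y\setminus\rho Y$ have the cardinality of the continuum. This identifies the thin chains in all degrees, and gives (ii). ∎

In particular, quasi-isomorphism does not see whether the holes are nested or linked.

Finally, we return to magnitude. The magnitude $|A|$ of a nonempty compact set $A\subseteq\mathbb R^N$ is the supremum of the magnitudes of its finite subsets. When $N=2r-1$ is odd, a theorem of Meckes ([13]; see also [1]) states that
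$$|A|=c_N\inf\bigl\{\|h\|^2 : h=1\text{ on }A\bigr\},\qquad\|h\|^2=\sum_{j=0}^r\binom rj\int_{\mathbb R^N}|\nabla^jh|^2.$$
Here $h$ ranges over the Sobolev space $W^{r,2}(\mathbb R^N)$, and $c_N>0$ depends only on $N$. Meckes also observed that in odd dimensions, moving a round hole inside a ball does not change the magnitude (see Section 3.3 of [5]). The next proof extends that observation.

**Corollary 9.5.** *Let $N\ge3$ be odd, and let $X,Y\subseteq\mathbb R^N$ be quasi-isomorphic compact perforated convex sets. Then for all $t>0$,*
$$|tX|-|t\operatorname{conv}X|=|tY|-|t\operatorname{conv}Y|.$$

*Proof.* Write $X=C\setminus\bigcup U_i$, so that $C=\operatorname{conv}X$. Choose smooth functions $\chi_i$ with disjoint supports in the interior of $C$, such that $\chi_i=1$ on $\overline{U_i}$.

If $h=1$ on $X$, then $u_i=\chi_i(h-1)$ vanishes outside $U_i$, and $h_0=h-\sum u_i$ equals $1$ on $C$. Conversely, any $h_0$ and $u_i$ with these properties sum to a function equal to $1$ on $X$. Since the norm involves only derivatives of integer order,
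$$\|h\|^2=\|h_0\|^2+\sum_i\Bigl(\|u_i\|^2+2\int u_i\Bigr).$$
The terms can be minimised independently. So $|X|-|C|$ is a sum of numbers, each depending only on the congruence class of one hole. Apply this to $tX$ and $tY$, and use Theorem 9.4. ∎

**Remarks 9.6.**

(i) Alignedness cannot be omitted from Theorem 9.1. The 5-cycle and the path with five edges both have five disjoint unit bars as their linkage. By Theorem 6.3, they are not quasi-isomorphic.

(ii) The intermediate spaces in our zigzags are in general neither complete nor Euclidean. Requiring all of them to be closed Euclidean sets gives a possibly finer relation, which we have not classified. Its generating maps are described by Corollary 3.6.

(iii) Theorem 5.3 uses the boundedness of the holes to find a rigid simplex, and Example 4.5(iii) shows that gaps in an unbounded component can flex. We do not know whether the smoothness hypothesis is needed.

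## References

[1] J. A. Barceló and A. Carbery, On the magnitudes of compact sets in Euclidean spaces, *Amer. J. Math.* 140 (2018), 449–494.

[2] R. Bottinelli and T. Kaiser, Magnitude homology, diagonality, and median spaces, *Homology Homotopy Appl.* 23 (2021); arXiv:2003.09271.

[3] A. C. Dixon, On certain deformable frameworks, *Messenger Math.* 29 (1899/1900), 1–21.

[4] A. Doña Mateo and T. Leinster, Magnitude homology equivalence of Euclidean sets, arXiv:2406.11722.

[5] H. Gimperlein, M. Goffeng and N. Louca, The magnitude and spectral geometry, arXiv:2201.11363.

[6] K. Gomi, Magnitude homology of geodesic space, arXiv:1902.07044.

[7] R. Hepworth, Magnitude cohomology, *Math. Z.* 301 (2022), 3617–3640.

[8] R. Hepworth and S. Willerton, Categorifying the magnitude of a graph, *Homology Homotopy Appl.* 19 (2017), 31–60.

[9] F. John, Extremum problems with inequalities as subsidiary conditions, in *Studies and Essays Presented to R. Courant*, Interscience, 1948, 187–204.

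[10] B. Jubin, On the magnitude homology of metric spaces, arXiv:1803.05062.

[11] R. Kaneta and M. Yoshinaga, Magnitude homology of metric spaces and order complexes, *Bull. Lond. Math. Soc.* 53 (2021), 893–905.

[12] T. Leinster and M. Shulman, Magnitude homology of enriched categories and metric spaces, *Algebr. Geom. Topol.* 21 (2021), 2175–2221.

[13] M. W. Meckes, Magnitude, diversity, capacities, and dimensions of metric spaces, *Potential Anal.* 42 (2015), 549–572.
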